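\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fo}{\mathfrak o}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bs}{\backslash}
\newcommand{\sm}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\area}{area}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{\bf The spectral correspondence for Maa\ss\ waveforms\\
without Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
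Bolte and Johansson proved that the compact surface attached to a maximal
order of discriminant $d$ in an indefinite rational quaternion division
algebra has the same positive Laplace spectrum as the Maa\ss\ newforms of
level $d$, and that the Hecke operators $T_p$, $p\nmid d$, have equal traces
on corresponding eigenspaces. We give a short proof of both statements, for
all $T_n$ with $(n,d)=1$. The theory of the continuous spectrum is replaced
by an identity between $2\times2$ matrices acting on constant terms, and no
elliptic, hyperbolic or parabolic term has to be evaluated.
\end{abstract}

\noindent{\small{\bf Key words:} Maa\ss\ newforms, quaternion orders,
Jacquet--Langlands correspondence, operators with cuspidal image\\
{\bf Subject classification:} 11F72, 11F12, 11F25}

\section{Introduction}

The Jacquet--Langlands correspondence \cite{JL} relates automorphic forms on
a quaternion algebra to automorphic forms on $GL(2)$. For Maa\ss\ waveforms
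of weight zero it becomes a statement about two hyperbolic surfaces, only one
of which is compact. In this classical form it was studied by Hejhal
\cite{Hejhal}.

Let $\cO$ be a maximal order of discriminant $d$ in an indefinite quaternion
division algebra over $\Q$, and let $X_\cO$ be the associated compact surface.
Bolte and Johansson \cite[Thms.\ 5.1, 5.2]{BJ} proved that for each
$\lambda>0$ the Laplace eigenspace on $X_\cO$ and the eigenspace of newforms
for $\Gamma_0(d)$ have the same dimension, and that $T_p$, $p\nmid d$, has the
same trace on both. Str\"ombergsson \cite{St} went on to show that a theta
lift realises the correspondence, and Blackman and Lemurell \cite{BlL} treated
more general orders. The proof in \cite{BJ} rests on the trace formula for a
non-compact quotient, as does the adelic proof \cite{JL,GJ}; see \cite{Ba} for
a recent account. One needs the continuation of Eisenstein series, the spectral
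decomposition, the Maa\ss--Selberg relations, the scattering matrix and the
asymptotics of truncated orbital integrals. The terms obtained from all this
work then cancel in the comparison.

We prove the same results, Theorems \ref{thm1} and \ref{thm2}, without any of
these tools. We also dispense with theta lifts, with the structure theory of
newforms and with the formula for the area of $X_\cO$. What we quote is basic
material on Hecke operators, cusp forms and integral operators, together with
Eichler's count of optimal embeddings. The main step is Lemma \ref{key}. For a
prime $q\mid d$ it provides one operator $B$ that corrects our test operator to
an operator with cuspidal image, both at level $m$ and at level $mq$. The
correction is needed once at level $m$ and twice at level $mq$. It therefore
drops out when oldforms are subtracted, up to a boundary term that is the same
at every cusp of level $m$. A second prime factor of $d$ cancels that term.

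Several ideas are borrowed. The comparison of embedding numbers through an
alternating sum over levels goes back to Eichler and is used as in \cite{BJ}.
The cancellation caused by two ramified primes is familiar from
\cite{JL,GJ,BJ}. Separating a discrete measure from a continuous one is a
device of Langlands \cite{La}. Most importantly, Lindenstrauss and Venkatesh
\cite{LV} found that Hecke and wave operators can be combined into operators
with cuspidal image, and Beuzart-Plessis, Liu, Zhang and Zhu \cite{BLZZ} used
this idea to compare trace formulae. Their operators are built at unramified
primes and annihilate any form whose eigenvalues imitate those of an Eisenstein
series, so such forms would have to be excluded by a further argument. Working
at a divisor of the level avoids this: our construction loses only the
eigenvalue $\lambda=0$.

Section \ref{sec2} fixes the notation and states the facts that we quote.
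Section \ref{sec3} contains three short lemmas. In Section \ref{sec4} an
alternating sum of truncated traces is computed in two ways, and Section
\ref{sec5} deduces the theorems.

\section{Background and notation}\label{sec2}

General references are \cite{Iw,Mi}. The group $GL_2(\R)$ acts isometrically on
the upper half-plane $\cH$, a matrix of negative determinant acting through
$\bar z$. We write $z=x+iy$ and $d\mu=y^{-2}dx\,dy$.

We regard $\cO$ as a subring of $M_2(\R)$. Its discriminant $d$ is square free,
and the number $\omega(d)$ of its prime factors is even and at least $2$.
Throughout, $m$ divides $d$, the letters $p,q$ denote primes, and $n\ge1$ is a
fixed integer prime to $d$. Put $\beta(m)=(-2)^{\omega(m)}$, so that
\begin{equation}\label{beta}
\sum_{m\mid d}\beta(d/m)\prod_{p\mid m}x_p=\prod_{p\mid d}(x_p-2).
\end{equation}
In particular, for every divisor $l>1$ of $d$,
\begin{equation}\label{cancel}
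\sum_{m\mid l}\beta(l/m)\,2^{\omega(m)}=0.
\end{equation}

Let $M(m)$ be the ring of integer matrices with lower left entry divisible by
$m$. For $\cR=\cO$ or $M(m)$, let $\cR^n$ be the set of elements of determinant
$n$, and put $X_\cR=\cR^1\bs\cH$. Thus $M(m)^1=\Gamma_0(m)$. In subscripts we
abbreviate $M(m)$ to $m$. The Hecke operators
\[
T_nf(z)=n^{-1/2}\sum_{\gamma\in\cR^1\bs\cR^n}f(\gamma z)
\]
are bounded and self-adjoint on $L^2(X_\cR)$. They commute with the Laplacian
and with the inclusions $L^2(X_m)\subset L^2(X_d)$.

Let $\fo$ be an order in a quadratic field $F$. Denote by $E(\fo,\cR)$ the
number of embeddings $\iota:F\to\cR\otimes\Q$ with $\iota^{-1}(\cR)=\fo$, up to
conjugation by the full unit group $\cR^\times$. By theorems of Eichler
\cite[Ch.\ III, \S5]{Vi}, \cite[Chs.\ 28, 30]{Vo}, one has
$[\cR^\times:\cR^1]=2$ and
\begin{equation}\label{eichler}
E(\fo,\cO)=\cl(\fo)\prod_{p\mid d}(1-\varepsilon_p),\qquad
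E(\fo,M(m))=\cl(\fo)\prod_{p\mid m}(1+\varepsilon_p).
\end{equation}
Here $\cl(\fo)$ is the class number, and $\varepsilon_p=1$ if $p$ divides the
conductor of $\fo$. Otherwise $\varepsilon_p=1,0,-1$ according as $p$ is split,
ramified or inert in $F$.

For $v\mid m$, the Atkin--Lehner matrices $\sm{va}{b}{mc}{va'}$ of determinant
$v$, with $a,a',b,c\in\Z$, form one coset $\alpha_v\Gamma_0(m)$ and normalise
$M(m)$; see \cite{AL}. We choose $\alpha_v$ at level $d$, so that it serves for
every $m$ divisible by $v$. Modulo scalars these cosets make up a group
$\Gamma_m^*$ in which $\Gamma_0(m)$ has index $2^{\omega(m)}$. It is transitive
on $\Q\cup\{\infty\}$, and the stabiliser of $\infty$ is the group
$\Gamma_\infty$ of integer translations. Hence the cusps of $X_m$ are the
$\alpha_v\infty$, $v\mid m$. The operators $W_vf=f\circ\alpha_v$ are unitary
involutions that commute with each other and with $T_n$.

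If $mq\mid d$, summation over $\Gamma_0(mq)\bs\Gamma_0(m)$ defines an operator
$S_q$ on $L^2(X_{mq})$, equal to $q+1$ times the orthogonal projection onto
$L^2(X_m)$. It commutes with $W_v$ for $v\mid m$, since $\alpha_v$ normalises
both groups. Write $\alpha_q=\gamma_q\sm q001$ with $\gamma_q\in\Gamma_0(m)$.
The bottom rows modulo $q$ show that the identity and the $\gamma_q\sm1j01$,
$0\le j<q$, represent the cosets. Therefore
\begin{equation}\label{SW}
S_qf(z)=f(z)+\sum_{j=0}^{q-1}(W_qf)\Bigl(\frac{z+j}q\Bigr),\qquad
W_qg(z)=g(qz)\quad\text{for }g\in L^2(X_m).
\end{equation}

Let $Y>1$. For $\xi=\alpha\infty$ with $\alpha\in\Gamma_m^*$, put
$D_m(\xi)=\alpha\{y>Y\}$. If $\alpha\in\alpha_v\Gamma_0(m)$, then
$\alpha=\gamma\sm v001$ with $\gamma\in SL_2(\Z)$, so
$D_m(\xi)=\gamma\{y>vY\}$ and $D_1(\xi)=\gamma\{y>Y\}$. For $\xi\in\Q$, the
integer $v$ is the product of the primes $p\mid m$ that do not divide the
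denominator of $\xi$. We call it $v_m(\xi)$ and obtain
\begin{equation}\label{discs}
D_m(\xi)=\xi+v_m(\xi)^{-1}\bigl(D_1(\xi)-\xi\bigr).
\end{equation}
The horodiscs $D_1(\xi)$ are disjoint. Put
$\cH_m^Y=\cH\setminus\bigcup_\xi D_m(\xi)$, a $\Gamma_m^*$-invariant set. The
compact sets $X_m^Y=\Gamma_0(m)\bs\cH_m^Y$ exhaust $X_m$ as $Y\to\infty$.

The constant term of $f$ is $f_0(y)=\int_0^1f(x+iy)\,dx$. The cuspidal subspace
$\cC_m\subset L^2(X_m)$ is defined by $(W_vf)_0=0$ for all $v\mid m$. The
operators above preserve cuspidality. Both $\cC_m$ and $L^2(X_\cO)$ have
orthonormal bases of eigenfunctions of $-\Delta$, with $O(\Lambda)$ eigenvalues
below $\Lambda$ as $\Lambda\to\infty$; for $\cC_m$ see \cite{Do}, where no
Eisenstein series are used. Cuspidal eigenfunctions tend to $0$ as
$y\to\infty$. We denote the $\lambda$-eigenspaces in $\cC_m$ and $L^2(X_\cO)$
by $V_\lambda(m)$ and $\widetilde V_\lambda$. The newspace $\cC_d^{new}$ is the
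orthogonal complement in $\cC_d$ of all $g(z)$ and $g(pz)$ with $p\mid d$ and
$g\in\cC_{d/p}$. Its $\lambda$-eigenspace is $V_\lambda^{new}$.

A \emph{test function} is a function $h(r)=\int_\R\hat h(u)e^{iru}du$ with
$\hat h\in C_c^\infty(\R)$ even. The Selberg transform \cite[\S1.8]{Iw}
attaches to it a smooth kernel $k_h(z,w)$ that depends only on the distance
from $z$ to $w$ and vanishes when the distance is large. The operator
$L_hf(z)=\int_\cH k_h(z,w)f(w)\,d\mu(w)$ commutes with isometries, is bounded
on $L^2(X_\cR)$, and multiplies eigenfunctions of eigenvalue $\frac14+r^2$ by
$h(r)$. Moreover,
\begin{equation}\label{selberg}
k_h(z,z)=\frac1{4\pi}\int_\R h(r)\,r\tanh(\pi r)\,dr,\qquad
L_h\phi(y)=\int_\R\hat h(u)e^{-u/2}\phi(e^uy)\,du,
\end{equation}
the latter for functions $\phi$ of $y$ alone. On $X_\cR$ the operator
$R_h=L_hT_n$ has the kernel
\begin{equation}\label{kernel}
K_\cR^h(z,w)=\frac1{2\sqrt n}\sum_{\gamma\in\cR^n}k_h(\gamma z,w),
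\end{equation}
where the sum is locally finite.

Finally, if a trace class operator on $L^2(X_\cR)$ has a continuous kernel,
then the kernel is integrable over the diagonal and its integral is the trace
\cite{Br}. This applies in particular to $R_h$ on $L^2(X_\cO)$.

\section{Auxiliary results}\label{sec3}

We begin with the usual sieve for newforms. For square free level it needs only
linear algebra.

\begin{lemma}\label{sieve}
For every $\lambda$,
\[
\tr(T_n|V_\lambda^{new})=\sum_{m\mid d}\beta(d/m)\tr(T_n|V_\lambda(m)).
\]
\end{lemma}

\begin{proof}
We work in $V_\lambda(d)$. For $p\mid d$ put $U_p=V_\lambda(d/p)$. Let
$P_p=S_p/(p+1)$ and $Q_p$ be the orthogonal projections onto $U_p$ and
$(U_p+W_pU_p)^\perp$. The sum $U_p+W_pU_p$ is direct. Indeed, if $f=W_pg$ with
$f,g\in U_p$, then also $g=W_pf$, so $f(z)=f(p^2z)$ by \eqref{SW}, and decay at
infinity gives $f=0$. Consequently any operator $T$ commuting with $P_p$ and
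$W_p$ commutes with $Q_p$ and satisfies
\[
\tr(TQ_p)=\tr\bigl(T(1-2P_p)\bigr).
\]
For $p'\ne p$, the operators $T_n$, $W_{p'}$ and $P_{p'}$ are self-adjoint and
preserve $U_p$, because they are given by the same formulae at levels $d$ and
$d/p$. So they commute with $P_p$. They also commute with $W_p$. It follows
that $Q_{p'}$ commutes with $P_p$, $W_p$ and $Q_p$. Replacing one factor at a
time, we get
\[
\tr(T_n|V_\lambda^{new})=\tr\Bigl(T_n\prod_{p\mid d}Q_p\Bigr)
=\tr\Bigl(T_n\prod_{p\mid d}(1-2P_p)\Bigr).
\]
Now expand, noting that $\prod_{p\mid d/m}P_p$ projects onto $V_\lambda(m)$.
\end{proof}

The next lemma tells which terms of a kernel are present near a cusp.

\begin{lemma}\label{local}
Fix $h$ and $\nu\ge1$, and let $Y$ be large enough. If $\gamma\in M_2(\Z)$,
$0<\det\gamma\le\nu$, and $k_h(\gamma z,z)\ne0$ for some $z\in D_1(\xi)$, then
$\gamma\xi=\xi$.
\end{lemma}

\begin{proof}
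Conjugating by $SL_2(\Z)$, we may take $\xi=\infty$. If $\gamma$ is not upper
triangular, then $\im\gamma z\le\nu/y$. The distance from $z$ to $\gamma z$ is
then at least $\log(Y^2/\nu)$.
\end{proof}

\begin{lemma}\label{cusptrace}
Let $A=\sum_iL_{h_i}A_i$ be a finite sum, with $A_i$ bounded on $L^2(X_m)$.
Suppose that $A$ has image in $\cC_m$ and a continuous kernel $K_A$. Then
\[
\lim_{Y\to\infty}\int_{X_m^Y}K_A(z,z)\,d\mu=\tr(A|\cC_m).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto $\cC_m$. Each
$\Pi L_{h_i}=L_{h_i}\Pi$ is of trace class, since $h_i$ decays rapidly. Hence
so is $A=\Pi A$, and $\tr(A|\cC_m)=\tr A=\int_{X_m}K_A(z,z)\,d\mu$.
\end{proof}

\section{Trace identities}\label{sec4}

For a test function $h$ define
\[
J_m^Y(h)=\int_{X_m^Y}K_m^h(z,z)\,d\mu,\qquad
J^Y(h)=\sum_{m\mid d}\beta(d/m)\,J_m^Y(h).
\]
We first compare $J^Y(h)$ with the trace on the compact surface.

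\begin{prop}\label{geom}
There is a constant $\kappa$, independent of $h$, such that
\[
\lim_{Y\to\infty}J^Y(h)=\tr(R_h|L^2(X_\cO))
+\kappa\int_\R h(r)\,r\tanh(\pi r)\,dr.
\]
\end{prop}

\begin{proof}
The trace on the right is $\int_{X_\cO}K_\cO^h(z,z)\,d\mu$. Take $Y$ large and
divide the elements $\gamma$ in \eqref{kernel} into three kinds.

\emph{Scalars.} These occur only if $n$ is a square. They contribute
$n^{-1/2}k_h(z,z)$ times the area of the domain of integration. By
\eqref{selberg}, the difference between the two sides gives the term with
$\kappa$.

\emph{Elements with irreducible characteristic polynomial.} These fix no cusp.
By Lemma \ref{local} their terms vanish outside $X_m^Y$, so we may integrate
them over all of $X_m$, with absolute convergence. Fix an irreducible
polynomial $X^2-tX+n$, and let $F=\Q(\theta)$ be generated by one of its roots.
The elements of $\cR$ with this polynomial are the $\iota(\theta)$, where
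$\iota$ runs over the embeddings of $F$ for which the order
$\fo=\iota^{-1}(\cR)$ contains $\theta$. The centraliser of $\iota(\theta)$ in
$\cR^\times$ is $\iota(\fo^\times)$. Unfolding with respect to $\cR^\times$,
these elements contribute
\[
\frac1{\sqrt n}\sum_{\fo\ni\theta}E(\fo,\cR)
\int_{\iota(\fo^\times)\bs\cH}k_h(\iota(\theta)z,z)\,d\mu .
\]
Any two embeddings $F\to M_2(\R)$ are conjugate under $GL_2(\R)$, so the
integral depends on neither $\iota$ nor $\cR$. As $\omega(d)$ is even,
\eqref{beta} and \eqref{eichler} give
\[
\sum_{m\mid d}\beta(d/m)E(\fo,M(m))
=\cl(\fo)\prod_{p\mid d}(\varepsilon_p-1)=E(\fo,\cO).
\]
Thus these elements contribute equally to both sides.

\emph{Non-scalar elements with rational eigenvalues.} There are none in $\cO$,
so we must show that they contribute $0$ to $J^Y(h)$. Choose the sign of
$\gamma$ so that its eigenvalues are integers $a\ge a'>0$, and attach to
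$\gamma$ the point of $\Q\cup\{\infty\}$ given by its eigenline for $a$. The
elements attached to $\infty$ are the non-scalar matrices $\sm ab0{a'}$ with
$aa'=n$, $a\ge a'>0$ and $b\in\Z$. Let $\Phi(z)$ be the sum of
$n^{-1/2}k_h(\gamma z,z)$ over these matrices. It does not depend on $m$.
Unfolding with respect to $\Gamma_m^*$, the contribution to $J_m^Y(h)$ is
\[
2^{\omega(m)}\int_{\Gamma_\infty\bs\cH_m^Y}\Phi\,d\mu
=2^{\omega(m)}\biggl(\int_{\Gamma_\infty\bs\cH_1^Y}\Phi\,d\mu
+\sum_{\xi\in\Q\cap[0,1)}\int_{D_1(\xi)\setminus D_m(\xi)}\Phi\,d\mu\biggr).
\]
By Lemma \ref{local}, only matrices fixing $\xi$ contribute on $D_1(\xi)$. For
them $a>a'$ and $b=(a'-a)\xi$, which leaves finitely many pairs $(\gamma,\xi)$.
Such a $\gamma$ is a dilation about $\xi$. In polar coordinates
$z=\xi+\rho e^{i\varphi}$, the function $k_h(\gamma z,z)$ therefore depends
only on $\varphi$, and it vanishes near $\varphi=0$ and $\varphi=\pi$. Also
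$d\mu=\rho^{-1}d\rho\,d\varphi/\sin^2\varphi$. By \eqref{discs}, the integral
over $\rho$ equals $\log v_m(\xi)$ for every $\varphi$. This is the sum of
$\log p$ over the $p\mid m$ not dividing the denominator of $\xi$. The
contribution thus has the form
\[
2^{\omega(m)}\Bigl(C(Y)+\sum_{p\mid m}C_p\Bigr),
\]
with $C(Y)$ and $C_p$ independent of $m$. Multiply by $\beta(d/m)$ and sum over
$m$. The coefficient of $C(Y)$ vanishes by \eqref{cancel} with $l=d$, and that
of $C_p$ by \eqref{cancel} with $l=d/p>1$.
\end{proof}

We now relate $J^Y$ to cusp forms. Fix a prime $q\mid d$ and put
\begin{equation}\label{delta}
\eta(r)=q^{\frac12+ir}+q^{\frac12-ir},\qquad
\delta(r)=(q+1)^2-\eta(r)^2=(1-q^{1+2ir})(1-q^{1-2ir}).
\end{equation}
If $h$ is a test function, so are $\eta h$ and $\delta h$, because
\begin{equation}\label{shift}
\widehat{\eta h}(u)=\sqrt q\,\bigl(\hat h(u-\log q)+\hat h(u+\log q)\bigr).
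\end{equation}
Let $m\mid d/q$, and write $N=mq$, $S=S_q$ and $W=W_q$. On $L^2(X_N)$ define
\[
B=S\bigl((q+1)R_h-WR_{\eta h}\bigr).
\]
This operator has image in $L^2(X_m)$ and commutes with $W_v$ for $v\mid m$.

\begin{lemma}\label{key}
The operator $R_{\delta h}-B-WBW$ maps $L^2(X_N)$ into $\cC_N$, and the
operator $R_{\delta h}-B$ maps $L^2(X_m)$ into $\cC_m$.
\end{lemma}

\begin{proof}
Both operators commute with $W_v$ for $v\mid m$. It therefore suffices to show
that the vector of constant terms
\[
[g]=\begin{pmatrix}g_0\\(Wg)_0\end{pmatrix}
\]
vanishes for every $g$ in their images. On functions of $y$ define
$\sigma\phi(y)=\phi(qy)$ and $\tau\phi(y)=q\phi(y/q)$, so that
$\sigma\tau=\tau\sigma=q$. By \eqref{selberg} and \eqref{shift},
$L_{\eta h}\phi=(\sigma+\tau)L_h\phi$. Since $L_h$ commutes with $W$ and with
translations,
\[
[R_{\eta h}f]=(\sigma+\tau)[R_hf],\qquad
[R_{\delta h}f]=(1-\tau^2)(1-\sigma^2)[R_hf].
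\]
The operator $W$ interchanges the entries of $[f]$, and \eqref{SW} gives
$[Sf]=\sm1\tau\sigma q[f]$. Hence
\[
[Bf]=\begin{pmatrix}1&\tau\\\sigma&q\end{pmatrix}
\begin{pmatrix}q+1&-\sigma-\tau\\-\sigma-\tau&q+1\end{pmatrix}[R_hf]
=(1-\tau^2)\begin{pmatrix}1&-\sigma\\\sigma&-\sigma^2\end{pmatrix}[R_hf].
\]
The first assertion now follows from
\[
\begin{pmatrix}1&-\sigma\\\sigma&-\sigma^2\end{pmatrix}
+\begin{pmatrix}-\sigma^2&\sigma\\-\sigma&1\end{pmatrix}
=(1-\sigma^2)\begin{pmatrix}1&0\\0&1\end{pmatrix}.
\]
If $f\in L^2(X_m)$, then $[R_hf]$ has the form $\binom{\phi}{\sigma\phi}$ by
\eqref{SW}. The matrix $\sm1{-\sigma}\sigma{-\sigma^2}$ multiplies such a
vector by $1-\sigma^2$, which proves the second assertion.
\end{proof}

\begin{prop}\label{spec}
For every test function $h$,
\[
\lim_{Y\to\infty}J^Y(\delta h)=\tr(R_{\delta h}|\cC_d^{new}).
\]
\end{prop}

\begin{proof}
Let $K_B(z,w)$ be the kernel of $B$ on $X_N$. It is continuous, and
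$\Gamma_0(m)$-invariant in $z$. The kernel of $WBW$ is
$K_B(\alpha_qz,\alpha_qw)$, and $\alpha_q$ preserves $X_N^Y$. The restriction
of $B$ to $L^2(X_m)$ has the kernel $\sum_\gamma K_B(\gamma z,\gamma w)$, with
$\gamma\in\Gamma_0(N)\bs\Gamma_0(m)$. Applying Lemma \ref{cusptrace} to the two
operators of Lemma \ref{key}, we obtain, as $Y\to\infty$,
\begin{align*}
\tr(R_{\delta h}|\cC_N)-2\tr(B|\cC_N)
&=J_N^Y(\delta h)-2\int_{\Gamma_0(N)\bs\cH_N^Y}K_B(z,z)\,d\mu+o(1),\\
\tr(R_{\delta h}|\cC_m)-\tr(B|\cC_m)
&=J_m^Y(\delta h)-\int_{\Gamma_0(N)\bs\cH_m^Y}K_B(z,z)\,d\mu+o(1).
\end{align*}
Since $B$ maps $\cC_N$ into $\cC_m$, its two traces are equal. Subtracting
twice the second line from the first gives
\begin{equation}\label{diff}
\tr(R_{\delta h}|\cC_N)-2\tr(R_{\delta h}|\cC_m)
=J_N^Y(\delta h)-2J_m^Y(\delta h)-2I_m(Y)+o(1).
\end{equation}
Here $I_m(Y)$ is the integral of $K_B(z,z)$ over the union of the sets
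$D_m(\xi)\setminus D_N(\xi)$, taken modulo $\Gamma_0(N)$.

We claim that $I_m(Y)=2^{\omega(m)}I_1(Y)$ for large $Y$. The cusps of $X_N$
are $\alpha_v\infty$ and $\alpha_v\alpha_q\infty$ with $v\mid m$. At the former
the two horodiscs coincide. At the latter they differ by
$\alpha_v\alpha_q\{Y/q<y\le Y\}$, because $\alpha_qz=\gamma_q(qz)$ with
$\gamma_q\in\Gamma_0(m)$. As $B$ commutes with $W_v$,
\[
I_m(Y)=2^{\omega(m)}\int_{Y/q}^Y\int_0^1
K_B(\alpha_qz,\alpha_qz)\,\frac{dx\,dy}{y^2}.
\]
Now $WBW=WS\bigl((q+1)WR_h-R_{\eta h}\bigr)$, and by \eqref{SW} we have
$WSf(z)=f(qz)+\sum_j(Wf)(z+j/q)$. So the integrand is
\begin{align*}
K_B(\alpha_qz,\alpha_qz)
={}&(q+1)\sum_{j=0}^{q-1}K_N^h\bigl(z+\tfrac jq,z\bigr)-K_N^{\eta h}(qz,z)\\
&+(q+1)K_N^h\bigl(\alpha_q(qz),z\bigr)
-\sum_{j=0}^{q-1}K_N^{\eta h}\bigl(\alpha_q(z+\tfrac jq),z\bigr).
\end{align*}
Insert \eqref{kernel}, and apply Lemma \ref{local} with $\nu=nq^3$ and with
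$Y/q$ in place of $Y$. An element $\gamma\in M(N)^n$ can contribute to the
second line only if $\gamma\alpha_q$ is upper triangular. This is impossible,
since both diagonal entries of $\gamma\alpha_q$ are divisible by $q$, while its
determinant $nq$ is not divisible by $q^2$. To the first line only the upper
triangular integer matrices of determinant $n$ contribute, and this set does
not depend on $m$. The claim follows.

Multiply \eqref{diff} by $\beta(d/mq)$ and sum over $m\mid d/q$. The terms
$I_m(Y)$ cancel by \eqref{cancel} with $l=d/q>1$, and what remains is
\[
\sum_{m\mid d}\beta(d/m)\tr(R_{\delta h}|\cC_m)=J^Y(\delta h)+o(1).
\]
By Lemma \ref{sieve}, the left side is $\tr(R_{\delta h}|\cC_d^{new})$.
\end{proof}

\section{Main theorems}\label{sec5}

Recall that $\cO$ is any maximal order in an indefinite quaternion division
algebra over $\Q$, and that $d$ is its discriminant.

\begin{theorem}\label{thm1}
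For every $\lambda>0$ one has $\dim\widetilde V_\lambda=\dim V_\lambda^{new}$.
That is, $X_\cO$ and the Maa\ss\ newforms for $\Gamma_0(d)$ have the same
positive Laplace eigenvalues with the same multiplicities.
\end{theorem}

This is the case $n=1$ of the next theorem, whose case $n=p$ is
\cite[Thm.\ 5.2]{BJ}.

\begin{theorem}\label{thm2}
For every $\lambda>0$ and every $n\ge1$ prime to $d$,
\[
\tr(T_n|\widetilde V_\lambda)=\tr(T_n|V_\lambda^{new}).
\]
\end{theorem}

\begin{proof}
For $\lambda=\frac14+r_\lambda^2\ge0$ put
$a_\lambda=\tr(T_n|V_\lambda^{new})-\tr(T_n|\widetilde V_\lambda)$. Fix a test
function $h_0$. Propositions \ref{geom} and \ref{spec} give, for every test
function $h$,
\begin{equation}\label{measures}
\sum_{\lambda\ge0}a_\lambda\,(\delta h_0h)(r_\lambda)
=\kappa\int_\R(\delta h_0h)(r)\,r\tanh(\pi r)\,dr.
\end{equation}
Regard $h(r)=\int\hat h(u)\cos(ru)\,du$ as a function of
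$\lambda=\frac14+r^2\in[0,\infty)$. The functions $u\mapsto\cos(ru)$ are real,
non-zero, and distinct for distinct $\lambda$. So the test functions form a
subalgebra of $C_0([0,\infty))$ that is closed under conjugation, has no common
zero and separates points. By the Stone--Weierstrass theorem it is dense.

Each side of \eqref{measures} is the integral of $h$ against a finite complex
measure on $[0,\infty)$, and by density the two measures are equal. The one on
the right has no atoms. Hence $a_\lambda\delta(r_\lambda)h_0(r_\lambda)=0$ for
all $\lambda$. If $\lambda>0$, then $|\im r_\lambda|<\frac12$, so
$\delta(r_\lambda)\ne0$ by \eqref{delta}. Choosing $h_0$ with
$h_0(r_\lambda)\neq0$ gives $a_\lambda=0$.
\end{proof}

Since all $n$ prime to $d$ are allowed, we also recover the correspondence of
Hecke eigenforms.

\begin{cor}
For every $\lambda>0$ there is an isomorphism
$\widetilde V_\lambda\to V_\lambda^{new}$ that commutes with all $T_n$,
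$(n,d)=1$.
\end{cor}

\begin{proof}
On both spaces the $T_n$ are self-adjoint and satisfy
$T_nT_{n'}=\sum_{l\mid(n,n')}T_{nn'/l^2}$ \cite[\S\S4.5, 5.3]{Mi}. They are
therefore simultaneously diagonalisable, and by Theorem \ref{thm2} every
polynomial in them has the same trace on both spaces. Take a polynomial equal
to $1$ at one system of eigenvalues and to $0$ at the finitely many others that
occur. It shows that this system has the same multiplicity in both spaces.
\end{proof}

We close by noting that the equality of measures in \eqref{measures} also
forces $\kappa=0$. For $n=1$ this says that
\[
\area(X_\cO)=\sum_{m\mid d}\beta(d/m)\area(X_m)=\frac\pi3\prod_{p\mid d}(p-1).
\]
Eichler's area formula, which is an input in \cite{BJ}, is thus a by-product of
the proof.

\end{document}
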